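\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\homo}{\mathrm H}

\begin{document}

\title[Pseudo-Anosov extensions by three Dehn twists]
{Pseudo-Anosov extensions by three Dehn twists and degree one maps between surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau, Ni and Wang proved that the mapping torus of any pseudo-Anosov map of a closed surface receives a fiber preserving degree one map from a hyperbolic surface bundle with any prescribed larger fiber genus and with the same first Betti number. We give a short proof with an explicit monodromy: each added handle contributes three Dehn twists. Periodic circles are excluded by one textbook inequality for intersection numbers. The resulting degree one map is an isomorphism on integral homology.
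\end{abstract}

\maketitle

\section{Introduction}

Throughout, surfaces are oriented, an automorphism is an orientation preserving homeomorphism, and homology has integer coefficients. For an automorphism $f$ of a closed surface $F$ we write
\[
M(F,f)=F\times[0,1]\,/\,(x,0)\sim(f(x),1).
\]

\begin{definition}\label{defPA}
An embedded circle on a closed surface $F$ of positive genus is \emph{essential} if it bounds no disc. We call an automorphism $f$ of $F$ \emph{pseudo-Anosov} if no isotopy class of essential circles has a finite orbit under $f$.
\end{definition}

\begin{remark}\label{hyp}
This is the convention of \cite{BNW}. On the torus it describes the Anosov classes. In genus at least $2$ it describes, by the Nielsen--Thurston classification, the maps isotopic to a pseudo-Anosov map in the usual sense. For such a map, $M(F,f)$ is hyperbolic by Thurston's theorem \cite{T,O}.
\end{remark}

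We prove the main theorem of Boileau, Ni and Wang \cite{BNW}, with a slightly stronger second part.

\begin{theorem}\label{main}
Suppose that $F_s$ and $F_t$ are closed surfaces of genera $g_s>g_t\ge1$, and that $f_t$ is a pseudo-Anosov automorphism of $F_t$. Then $F_s$ has an automorphism $f_s$ with the following properties.

(1) The bundle $M(F_s,f_s)$ is hyperbolic and admits a fiber preserving degree one map $P:M(F_s,f_s)\to M(F_t,f_t)$.

(2) The map $P$ is an isomorphism on integral homology. In particular, the two bundles have equal first Betti numbers.
\end{theorem}

The question goes back to Boileau and Wang \cite{BW}. They showed that a degree one map from a surface bundle to an irreducible $3$-manifold with the same first Betti number is homotopic to a fiber preserving map of surface bundles. Theorem~\ref{main} supplies such maps between non-homeomorphic hyperbolic bundles.

The proof in \cite{BNW} drills a link out of a surface bundle, shows that the complement is atoroidal, and applies hyperbolization for Haken manifolds and the hyperbolic Dehn surgery theorem. A further construction, using Papadopoulos's realization of symplectic matrices by pseudo-Anosov maps, then corrects the Betti number. The proof below needs none of these steps, and one formula gives both parts of the theorem. Hyperbolic $3$-manifolds enter only through Remark~\ref{hyp}.

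Here is an outline. Since the maps $P$ can be composed, it is enough to treat $g_s=g_t+1$.

Step 1. Replace a disc of $F_t$ by a once-punctured torus $W$, and extend $f_t$ by the identity on $W$ to a map $\bar f$. We may compose $\bar f$ with Dehn twists along any circles that become contractible when $W$ is pinched, and the map $P$ still exists (Lemmas \ref{bundle} and \ref{twist}).

Step 2. Take circles $a,b\subset W$ that cross once, and a separating circle $c$ that misses $a$, crosses $\partial W$, and is killed by the pinch (Lemma~\ref{circle}). Set
\[
f_s=\tau_c\,\tau_a\,\tau_b^{-1}\,\bar f .
\]

Step 3. The circles $f_s^{-1}(a)$ and $f_s(a)$ differ by the multitwist $\tau_c\tau_a^3$. This gives an inequality for intersection numbers (Lemma~\ref{ineq}). Summed over a finite orbit of circles, it forces the orbit to miss both $W$ and $c$, which is impossible (Proposition~\ref{PA}).

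These steps occupy Section~2. Section~3 computes the homology, which comes down to one $2\times2$ determinant.

We close the introduction with the sources of the ideas. Lemma~\ref{bundle}, the use of a second pinching circle, and the way the hypothesis on $f_t$ is applied all come from \cite{BNW}. The matrix of Section~3 also appears there. Long and Morton \cite{LM} and Fathi \cite{Fa} showed that composing a suitable map with a high power of a Dehn twist makes it pseudo-Anosov. The idea of excluding finite orbits by comparing intersection numbers with forward and backward images of a twisting circle is Fathi's (see also the account in \cite{Wa}). We do not use their theorems. What is added here is a choice of $f_s$ for which this comparison is immediate and no high powers are needed.

\section{Pinches, Dehn twists and the pseudo-Anosov extension}

In this section $g_s=g_t+1$. We write $\tau_\gamma$ for the right Dehn twist along a circle $\gamma$, and $\simeq$ for homotopy. Maps are composed from right to left.

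\begin{notation}
After an isotopy, which changes $M(F_t,f_t)$ only by a fiber preserving homeomorphism, $f_t$ is the identity on a disc $D\subset F_t$. Put $V=F_t-\mathrm{int}(D)$ and write $F_s=V\cup_\partial W$, where $W$ is a torus with one open disc removed. Fix circles $a,b\subset\mathrm{int}(W)$ that meet transversely in one point.

Let $p:F_s\to F_t$ be a \emph{pinch}, that is, a map which is the identity on $V$ and sends $W$ into $D$. Let $\bar f$ be the automorphism of $F_s$ equal to $f_t$ on $V$ and to the identity on $W$. Then $p\bar f=f_tp$.
\end{notation}

\begin{lemma}\label{bundle}
If an automorphism $f$ of $F_s$ satisfies $pf\simeq f_tp$, then there is a fiber preserving degree one map $P:M(F_s,f)\to M(F_t,f_t)$.
\end{lemma}

\begin{proof}
Choose a homotopy $p_u$ from $p_0=p$ to $p_1=f_tpf^{-1}$, and put $P(x,u)=(p_u(x),u)$. Since $p_1f=f_tp_0$, this respects the gluings. It covers the identity of the circle and has degree one on each fiber, so it has degree one.
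\end{proof}

\begin{lemma}\label{twist}
If $\gamma$ is a circle on $F_s$ and the loop $p(\gamma)$ is null-homotopic, then $p\tau_\gamma^{\pm1}\simeq p$.
\end{lemma}

\begin{proof}
The restriction of $p$ to an annulus supporting $\tau_\gamma$ is null-homotopic. By homotopy extension, $p$ is homotopic to a map $p'$ that is constant on this annulus, and $p'\tau_\gamma^{\pm1}=p'$.
\end{proof}

Let $i(\cdot,\cdot)$ denote the geometric intersection number of isotopy classes of circles on $F_s$.

\begin{lemma}\label{circle}
There is a separating circle $c\subset F_s$, disjoint from $a$, such that $p(c)$ is null-homotopic and $i(c,\partial W)=4$.
\end{lemma}

\begin{proof}
Form a circle $d$ from a non-separating proper arc in $V$ and a proper arc in $W$ that crosses $a$ exactly once. A thin regular neighborhood of $a\cup d$ is a once-punctured torus. Let $c$ be its boundary. Then $c$ separates, misses $a$, and represents the commutator of $a$ and $d$. As $p(a)\subset D$, the loop $p(c)$ is null-homotopic.

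The circle $\partial W$ cuts $c$ into four arcs. The two in $V$ are parallel to $d\cap V$, so they do not separate $V$. Each of the two in $W$ closes up along $\partial W$ to a circle parallel to $a$, which is nonzero in $\homo_1(W)$. Thus none of the four arcs cuts a disc off $V$ or $W$. Hence $c$ and $\partial W$ form no bigon, and so they are in minimal position \cite[Proposition~1.7]{FM}.
\end{proof}

Now define
\begin{equation}\label{def}
f_s=\tau_c\,\tau_a\,\tau_b^{-1}\,\bar f .
\end{equation}
The loops $p(a)$, $p(b)$ and $p(c)$ are null-homotopic, so Lemma~\ref{twist} gives
\begin{equation}\label{comm}
pf_s\simeq p\bar f=f_tp .
\end{equation}

\begin{proposition}\label{PA}
The map $f_s$ is pseudo-Anosov.
\end{proposition}

From here on circles are taken up to isotopy. We use two standard facts about Dehn twists \cite[Propositions 3.12 and 3.4]{FM}.

(A) If $i(\alpha,\beta)=1$, then $\tau_\alpha\tau_\beta(\alpha)=\beta$.

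(B) Let $\gamma_1,\dots,\gamma_m$ be disjoint essential circles, and let $T=\tau_{\gamma_1}^{n_1}\cdots\tau_{\gamma_m}^{n_m}$ with all $n_j>0$. Then for any essential circles $x$ and $y$,
\[
\Big|\,i(T(y),x)-\sum_j n_j\,i(\gamma_j,y)\,i(\gamma_j,x)\Big|\le i(y,x).
\]

\begin{lemma}\label{ineq}
Let $x$ be an essential circle on $F_s$.

(1) If $i(a,x)=i(f_s^{-1}(a),x)=0$, then $x$ can be isotoped into $\mathrm{int}(V)$.

(2) We have $i(f_s(a),x)+i(f_s^{-1}(a),x)\ge 3\,i(a,x)+i(c,x)$.
\end{lemma}

\begin{proof}
Put $e=\tau_b(a)$, a circle in $W$ that crosses $a$ once. By (A), $e=\tau_a^{-1}(b)$ and $\tau_b^{-1}(a)=\tau_a(b)=\tau_a^2(e)$. Since $\bar f$ is the identity on $W$ and $\tau_c\tau_a$ fixes $a$, formula \eqref{def} gives
\[
f_s(e)=a,\qquad f_s(a)=\tau_c\tau_a^3(e).
\]
In particular $e=f_s^{-1}(a)$.

(1) The circles $a$ and $e$ are in minimal position, so $x$ can be put in minimal position with both at once \cite[Lemma~3.3]{FM}. It then misses $a\cup e$, and $W$ is a regular neighborhood of $a\cup e$.

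(2) We have $i(c,a)=0$, while $c$ cannot be isotoped into $V$ by Lemma~\ref{circle}. So (1) gives $i(c,e)\ge1$. Now apply (B) with $T=\tau_c\tau_a^3$ and $y=e$:
\[
i(f_s(a),x)+i(e,x)\ \ge\ 3\,i(a,e)\,i(a,x)+i(c,e)\,i(c,x)\ \ge\ 3\,i(a,x)+i(c,x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PA}]
Suppose that an essential circle $x$ has a finite orbit $\mathcal O$ under $f_s$. For a circle $y$, put
\[
I(y)=\sum_{z\in\mathcal O}i(y,z).
\]
Since $f_s$ permutes $\mathcal O$, we have $I(f_s^{\pm1}(a))=I(a)$. Summing Lemma~\ref{ineq}~(2) over $\mathcal O$ therefore gives
\[
2I(a)\ge 3I(a)+I(c).
\]
Hence $I(c)=0$ and $I(f_s^{-1}(a))=I(a)=0$. So $i(c,x)=0$, and by Lemma~\ref{ineq}~(1) we may assume that $x\subset\mathrm{int}(V)$.

Then $p(x)=x$. Choose $n\ge1$ with $f_s^n(x)$ isotopic to $x$. By \eqref{comm}, on $F_t$ we have
\[
f_t^n(x)=f_t^np(x)\simeq pf_s^n(x)\simeq p(x)=x .
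\]
Homotopic essential circles are isotopic and $f_t$ is pseudo-Anosov, so $x$ bounds a disc in $F_t$. This disc contains $D$, because $x$ is essential in $F_s$. Thus $x$ is parallel to $\partial W$ in $F_s$, and $i(c,x)=4$ by Lemma~\ref{circle}. This is a contradiction.
\end{proof}

\section{Computing Betti numbers}

For any automorphism $f$ of a closed connected surface $F$, the homology sequence of the mapping torus gives
\begin{equation}\label{wang}
\homo_1(M(F,f))\cong\mathbb Z\oplus\operatorname{coker}\big(f_\#-\mathrm{id}:\homo_1(F)\to\homo_1(F)\big).
\end{equation}

\begin{lemma}\label{homology}
For $g_s=g_t+1$ and $f_s$ as in \eqref{def}, we have $\homo_1(M(F_s,f_s))\cong\homo_1(M(F_t,f_t))$.
\end{lemma}

\begin{proof}
Write $\homo_1(F_s)=\homo_1(V)\oplus\homo_1(W)$ and identify $\homo_1(V)$ with $\homo_1(F_t)$. Since $c$ separates, $\tau_c$ acts trivially on homology. Hence $f_{s\#}=f_{t\#}\oplus A$, where $A$ is the action of $\tau_a\tau_b^{-1}$ on $\homo_1(W)$. In the basis $a,b$, suitably oriented,
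\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}
 =\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
As $\det(A-\mathrm{id})=-1$, the summand $\homo_1(W)$ contributes nothing to the cokernel in \eqref{wang}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
When $g_s=g_t+1$, the map $f_s$ of \eqref{def} is pseudo-Anosov by Proposition~\ref{PA}. The map $P$ exists by \eqref{comm} and Lemma~\ref{bundle}, and the two bundles have isomorphic first homology by Lemma~\ref{homology}. Since $f_s$ is again pseudo-Anosov, the construction can be repeated. Performing it $g_s-g_t$ times and composing the bundle maps gives the same three conclusions for any $g_s>g_t$. As $g_s\ge2$, the bundle $M(F_s,f_s)$ is hyperbolic by Remark~\ref{hyp}. This proves (1) and the equality of first Betti numbers.

Finally, the homology groups of a closed oriented $3$-manifold are determined by $\homo_1$, so the two bundles have isomorphic homology in every dimension. A degree one map is onto in homology, and a surjection between isomorphic finitely generated abelian groups is an isomorphism. This proves (2).
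\end{proof}

\end{document}
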